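\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{claim}{Claim}
\newenvironment{proof-of-claim}{\noindent{\em Proof of Claim.}}{\hfill$\boxtimes$\medskip}

\renewcommand{\phi}{\varphi}
\renewcommand{\H}{{\sf H}}
\renewcommand{\S}{{\sf S}}
\newcommand{\K}{{\sf K}}
\newcommand{\A}{{\sf A}}
\newcommand{\E}{{\sf E}}
\newcommand{\X}{{\sf X}}
\newcommand{\G}{{\sf G}}
\newcommand{\U}{\mathbin{\sf U}}
\newcommand{\Wk}{\mathbin{\sf W}}
\newcommand{\Op}{\mathbin{\sf O}}
\newcommand{\Plan}{{\sf Plan}}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\All}{\K_\varnothing}
\newcommand{\done}{\mathit{done}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\quiet}{\mathit{quiet}}
\newcommand{\ATLir}{\mathrm{ATL}_{ir}}

\title{Radio Silence: The Logic of Multi-Step Operations\\ with Imperfect Information}
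\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the members of a coalition cannot communicate during a long operation, each of them has to act on her own observations. Such abilities are described by alternating-time temporal logic with imperfect information and memoryless strategies, for which no complete axiomatization has been known. The paper gives a sound and complete system with finitely many axioms and rules. The system covers objective ability, Schobbens' subjective ability, and know-how based on distributed knowledge. Three of its rules introduce fresh propositional variables. The paper also proves that no sound finite system of ordinary schematic axioms and rules is complete.
\end{abstract}

\section{Games under Radio Silence}

This paper is about coalitions that pursue a goal over many steps and cannot communicate on the way. Naumov and Orejola~\cite{no23} axiomatized the power of a coalition to conduct one clandestine operation, chosen on the basis of everything that its members know. They suggested multi-step operations as a topic for further study. Such operations raise a new difficulty. The members can be briefed together at the start, but messages sent later might give them away. Once the operation is under way, each member is on her own.

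As an example, consider the {\em Alarm Game}. Alice and Bob approach a building that has $N$ doors and $N$ alarms. Circumstances beyond their control bring Alice to a door $i$ and Bob to a different door $j$. Neither sees where the other one is. An agent at door $i$ can jam every alarm except alarm $i$. Thus, neither agent can keep the building quiet alone. Together they can, and they know how before they set out: each should jam from whichever door she or he reaches.

Throughout the paper, $\Ag$ is a fixed finite nonempty set of agents. Its subsets are called coalitions.

\begin{definition}\label{game}
A {\bf\em game} is a tuple $(W,\{\sim_a\}_{a\in\Ag},\Delta,M,\pi)$, where
\begin{enumerate}
\item $W$ is a set of states,
\item $\sim_a$ is an equivalence relation on $W$; by $\sim_I$ we mean the intersection of the relations $\sim_a$ for $a\in I$,
\item $\Delta$ is a nonempty set of actions,
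\item mechanism $M\subseteq W\times\Delta^{\Ag}\times W$ satisfies {\bf\em nontermination}: for each state $w$ and each profile $\delta\in\Delta^\Ag$, there is a state $u$ such that $(w,\delta,u)\in M$,
\item $\pi$ maps propositional variables to subsets of $W$.
\end{enumerate}
The game is {\em deterministic} if state $u$ in item 4 is always unique.
\end{definition}

\begin{definition}
A {\bf\em strategy} $s$ of a coalition $C$ consists of functions $s_a:W\to\Delta$ for $a\in C$, each constant on the $\sim_a$-classes. A finite or infinite sequence $w_0,w_1,\dots$ {\em follows} $s$ if each of its steps has a profile $\delta$ such that $(w_i,\delta,w_{i+1})\in M$ and $\delta_a=s_a(w_i)$ for all $a\in C$. A {\em path} is a sequence that follows the strategy of the empty coalition.
\end{definition}

These are the uniform memoryless strategies of the logic $\ATLir$ introduced by Schobbens~\cite{s04}. We answer the question of whether their properties can be axiomatized. Theorems~\ref{soundness} and~\ref{completeness} give a finite, sound, and complete system for a language that extends $\ATLir$ with objective ability, distributed knowledge, and multi-step know-how. The system has rules with fresh variables. Theorem~\ref{impossibility} shows that finitely many ordinary axioms and rules cannot do the same, even for the formulae of $\ATLir$.

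The next section reviews earlier work. We then define the language, explain the main axiom, and list the others. The two sections after that construct the canonical model and prove completeness. The last technical section contains the negative result. Soundness and several auxiliary lemmas are proved in the appendix.

\section{Knowledge and Long-Term Strategies}

Alternating-time temporal logic was proposed in~\cite{ahk02}. Its perfect information version was axiomatized by Goranko and van Drimmelen~\cite{gd06}. Under imperfect information, one must say from which states a strategy should succeed~\cite{jh04}. For {\em objective} ability, it is the actual state. For the {\em subjective} ability of $\ATLir$, it is each state that some member of the coalition considers possible. For {\em know-how}, it is each state consistent with the distributed knowledge of the coalition. Constructive strategic logic~\cite{ja07} also allows the agents who know the strategy to differ from those who execute it, as do the informants in~\cite{no23}. Our language contains all of these forms of ability.

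Complete systems are known when the goal is one step away~\cite{aa12,nt18,no23}. Multi-step know-how has been axiomatized for a single agent~\cite{fhlw17} and for groups whose strategies use distributed knowledge at every step~\cite{lw25}. Guelev, Dima, and Enea~\cite{gde11} axiomatized a fragment of a perfect recall logic in which the members also share their information. To the best of our knowledge, there is no complete system for $\ATLir$; see~\cite{bj14,agjw15} for surveys. The usual obstacle is that the fixed-point laws on which~\cite{gd06} relies fail under imperfect information~\cite{bj14}.

We borrow several ideas. Guelev~\cite{g13} represents actions by fresh variables in order to translate a fragment of epistemic alternating-time logic into epistemic computation tree logic. Rules with fresh variables go back to Gabbay~\cite{g81}, and Reynolds~\cite{r01} uses one to axiomatize $\mathrm{CTL}^*$. Our Naming rule is modelled on the naming rule of hybrid logic~\cite{brv01}. Canonical actions that name the goal to be achieved appear in~\cite{gd06,no23}. The main task left to us is to prevent the agents from combining such actions into strategies that the axioms do not account for.

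\section{Syntax and Semantics}

A {\em scope} is a family of coalitions that either has at most one member or consists of singletons. For a scope $P$ and a state $w$, let
$$P[w]=\{w\}\cup\{u\in W\mid w\sim_I u\text{ for some }I\in P\}.$$
Formulae $\phi$ and {\em goals} $\gamma$ are given by the grammar
$$\phi:=p\mid\neg\phi\mid\phi\to\phi\mid\K_I\phi\mid\H^P_C\gamma,\qquad
\gamma:=\X\phi\mid\phi\U\phi\mid\phi\Wk\phi,$$
where $I$ and $C$ are coalitions and $P$ is a scope. Symbol $\Op$ stands for either until $\U$ or weak until $\Wk$, and $\G\phi$ abbreviates $\phi\Wk\bot$.

\begin{definition}\label{sat}
Relation $w\Vdash\phi$ has the usual clauses for variables and Boolean connectives, and
\begin{enumerate}
\item $w\Vdash\K_I\phi$ if $u\Vdash\phi$ whenever $w\sim_I u$,
\item $w\Vdash\H^P_C\gamma$ if coalition $C$ has a strategy $s$ such that each infinite path that starts in $P[w]$ and follows $s$ satisfies $\gamma$.
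\end{enumerate}
A path $w_0,w_1,\dots$ satisfies $\X\phi$ if $w_1\Vdash\phi$. It satisfies $\phi\U\psi$ if $\psi$ holds at some $w_i$ and $\phi$ holds at all earlier states. It satisfies $\phi\Wk\psi$ if it satisfies $\phi\U\psi$ or $\phi$ holds at all its states.
\end{definition}

The empty scope gives objective ability, which we denote by $\S_C\gamma$. Scope $\{\{a\}\mid a\in C\}$ gives the modality $\langle\!\langle C\rangle\!\rangle\gamma$ of $\ATLir$, with the convention that the empty coalition starts at the actual state. Scope $\{C\}$ gives know-how. Scope $\{C\cup I\}$ gives know-how with informants $I$. For example, $\H^{\{C\cup I\}}_C((\neg\K_d\, p)\U q)$ says that, after a briefing by $I$, coalition $C$ knows how to reach $q$ while keeping adversary $d$ ignorant of $p$.

Note that $\All$ is the universal modality. We use three more abbreviations:
$$\A\gamma=\S_\varnothing\gamma,\qquad \H_a\phi=\H^{\{\{a\}\}}_{\{a\}}\X\phi,\qquad \E_P\phi=\phi\wedge\bigwedge_{I\in P}\K_I\phi.$$
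They mean that all paths satisfy $\gamma$, that agent $a$ knows an action that achieves $\phi$, and that $\phi$ holds throughout $P[w]$.

\section{Execution Principle}

Our main axiom builds a long-term strategy of a coalition out of one-step abilities of its members. Suppose that each agent $a\in C$ knows, in every state, how to make a formula $\mu_a$ true at the next step. If all of them keep doing so, then all formulae $\mu_a$ hold from the second state onwards. Hence, the coalition can achieve any goal that is true on all such paths.

The last condition is expressible. For any formula $\mu$, let
$$\A^\mu\X\phi=\A\X(\mu\to\phi),\qquad
\A^\mu(\phi\Op\psi)=\psi\vee\bigl(\phi\wedge\A\X\A(\phi\Op(\psi\vee\neg\mu))\bigr).$$
A {\em $\mu$-path} is a path on which $\mu$ holds at every state after the first. A path {\em refutes} $\X\phi$ if it has two states and $\phi$ is false at the second. It {\em refutes} $\phi\Op\psi$ if $\psi$ is false throughout and either the path is finite and $\phi$ is false at its last state, or the path is infinite and $\Op$ is $\U$. An infinite path violates a goal exactly when it, or one of its initial segments, refutes the goal. The next lemma is immediate from these definitions.

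\begin{lemma}\label{refute}
$w\nVdash\A^\mu\gamma$ iff some $\mu$-path that starts at $w$ refutes $\gamma$.
\end{lemma}

Given a tuple $\mu=(\mu_a)_{a\in C}$ of formulae, we also write $\mu$ for their conjunction. Let
$$\Plan^P_C(\mu,\gamma)=\bigwedge_{a\in C}\All\H_a\mu_a\;\wedge\;\E_P\A^\mu\gamma.$$
The Execution principle is the implication $\Plan^P_C(\mu,\gamma)\to\H^P_C\gamma$.

Suitable formulae $\mu_a$ need not exist in a given game. In the Alarm Game, Alice would like to use ``no alarm rings, except perhaps that of the door at which I have just been''. This statement refers to the previous state. Our Memory rule supplies a variable that records a fact about the previous state. Similarly, the Witness rule supplies a variable that means ``agent $a$ has just acted according to a given strategy'', and the Naming rule supplies one that means ``agent $a$ sees what she saw at the start''.

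\section{Axioms}

Besides propositional tautologies, the system has the following axioms:
\begin{enumerate}
\item Truth: $\K_I\phi\to\phi$,
\item Negative Introspection: $\neg\K_I\phi\to\K_I\neg\K_I\phi$,
\item Distributivity: $\K_I(\phi\to\psi)\to(\K_I\phi\to\K_I\psi)$ and $\A\X(\phi\to\psi)\to(\A\X\phi\to\A\X\psi)$,
\item Monotonicity: $\K_I\phi\to\K_J\phi$, where $I\subseteq J$,
\item Universality: $\All\phi\to\A\X\phi$,
\item Fixed Point: $\A(\phi\Op\psi)\leftrightarrow\psi\vee(\phi\wedge\A\X\A(\phi\Op\psi))$,
\item Induction: $\All(\psi\vee(\phi\wedge\A\X\theta)\to\theta)\to(\A(\phi\U\psi)\to\theta)$,
\item Coinduction: $\All(\theta\to\psi\vee(\phi\wedge\A\X\theta))\to(\theta\to\A(\phi\Wk\psi))$,
\item Action: $\H_a\top$,
\item Independence: $\bigwedge_{a\in\Ag}\H_a\phi_a\to\neg\A\X\neg\bigwedge_{a\in\Ag}\phi_a$,
\item Briefing: $\K_I\H^{\{I\cup\{a\}\}}_{\{a\}}\X\phi\to\H^{\{I\}}_{\{a\}}\X\phi$,
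\item Execution: $\Plan^P_C(\mu,\gamma)\to\H^P_C\gamma$.
\end{enumerate}
The inference rules are Modus Ponens, Necessitation $\phi/\K_I\phi$, and
$$\text{Witness: }\ \frac{\Plan^P_C(p,\gamma)\to\chi}{\H^P_C\gamma\to\chi},\qquad
\text{Memory: }\ \frac{\All\bigl((\theta\to\A\X p)\wedge(\neg\theta\to\A\X\neg p)\bigr)\to\chi}{\chi},$$
$$\text{Naming: }\ \frac{\K_a p\wedge\All\bigl(p\wedge\K_{I\cup\{a\}}\theta\to\K_I(p\to\theta)\bigr)\to\chi}{\chi}.$$
In the Witness rule, $p=(p_a)_{a\in C}$ is a tuple of distinct variables. In the other two rules, $p$ is a single variable. These variables must not occur in $\chi$, $\gamma$, or $\theta$. Because $\Ag$ is finite, there are finitely many schemata.

We write $\vdash\phi$ if $\phi$ is derivable, and call $\phi$ consistent if $\nvdash\neg\phi$. We mostly use the last three rules in contrapositive form. The antecedent of the premise of Memory or Naming can be conjoined to any consistent formula without losing consistency. So can $\Plan^P_C(p,\gamma)$, if the formula implies $\H^P_C\gamma$.

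To describe one step towards a goal, let
$$\done(\X\phi)=\bot,\quad \nxt_C(\X\phi)=\phi,\quad \done(\phi\Op\psi)=\psi,\quad \nxt_C(\phi\Op\psi)=\S_C(\phi\Op\psi).$$
The four lemmas below are proved in the appendix.

\begin{lemma}\label{basic}
The following formulae are derivable:
\begin{enumerate}
\item $\H^P_C\gamma\to\H^Q_C\gamma$, where $Q\subseteq P$,
\item $\H^P_C\gamma\to\K_I\H^P_C\gamma$, where $P$ is nonempty and $\bigcup P\subseteq I$,
\item $\S_C(\phi\Op\psi)\to\phi\vee\psi$,
\item $\K_a\A\X(\phi\to\psi)\to(\H_a\phi\to\H_a\psi)$,
\item $\bigwedge_{a\in C}\All\H_a\mu_a\wedge\A^\mu\gamma\wedge\neg\done(\gamma)\to\A\X(\mu\to\nxt_C(\gamma))$.
\end{enumerate}
\end{lemma}

A {\em temporal structure} is a finite directed graph in which each node has a successor. Its nodes assign arbitrary truth values to variables, to formulae $\K_I\phi$, and to formulae $\H^P_C\gamma$ other than $\A\gamma$. Boolean connectives have their usual meaning, and $\A\gamma$ quantifies over the infinite paths of the graph. Lemma~\ref{refute} holds in temporal structures too.

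\begin{lemma}\label{ctl}
If $\chi\wedge\All\theta$ is consistent, then there is a temporal structure in which $\chi$ holds at some node and $\theta$ holds at all nodes.
\end{lemma}

\begin{lemma}\label{own}
Let $a\in I$ and $f=\H^{\{I\}}_{\{a\}}\beta$. If $\chi$ is consistent, then, for some variable $r$, so is
$$\chi\wedge\All\H_a r\wedge\K_{I\setminus\{a\}}\bigl(f\wedge\neg\done(\beta)\to\A\X(r\to\nxt_{\{a\}}(\beta))\bigr).$$
\end{lemma}

\begin{lemma}\label{names}
Let $\chi$ be consistent and $\Theta$ be a finite set of formulae. There are formulae $\iota_a$ of the form $\K_a\phi$, one for each agent $a$, such that, writing $\iota_D$ for $\bigwedge_{a\in D}\iota_a$, the following formula is consistent:
$$\chi\wedge\iota_\Ag\wedge\bigwedge_{\theta\in\Theta}\;\bigwedge_{I,D\subseteq\Ag}\All\bigl(\iota_D\wedge\K_{I\cup D}\theta\to\K_I(\iota_D\to\theta)\bigr).$$
\end{lemma}

The appendix also contains the proof of soundness.

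\begin{theorem}\label{soundness}
If $\vdash\phi$, then $w\Vdash\phi$ for each state $w$ of each game.
\end{theorem}

\section{Canonical Model}

Fix a consistent formula $\phi_0$. We construct a game that satisfies it. In this game, a coalition achieves a goal by repeatedly naming the goal together with the place where the coalition set out to achieve it. Observations contain serial numbers that the environment can change at every step. As a result, a memoryless agent cannot keep naming a place that she discovered on the way, and two agents cannot agree on such a place.

\subsection*{Types}

Let $\Gamma$ be the smallest set that contains $\phi_0$, is closed under subformulae, and contains $\H^Q_C\gamma$ for all scopes $Q$ whenever it contains $\H^P_C\gamma$. This set is finite. A {\em type} is a consistent set obtained by choosing $\phi$ or $\neg\phi$ for each $\phi\in\Gamma$. We identify a finite set of formulae with its conjunction.

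A formula is {\em $I$-local} if it is $\K_J\phi$ with $J\subseteq I$, or $\H^P_C\gamma$ with $P$ nonempty and $\bigcup P\subseteq I$. Let $t|I$ consist of the $I$-local formulae and the negated $I$-local formulae in type $t$. By item~2 of Lemma~\ref{basic} and the epistemic axioms,
\begin{equation}\label{local}
\vdash t|I\to\K_I(t|I).
\end{equation}
Choose a type $t_0$ containing $\phi_0$. Let $T$ be the set of types $t$ such that $t|\varnothing=t_0|\varnothing$, and let $T_I=\{t|I: t\in T\}$.

\subsection*{Observations}

The observations of a coalition $I$ must jointly determine $t|I$. We give each agent $a$ a finite set $X_a$ of {\em points}, with different agents' sets disjoint. We use a function $\lambda$ that maps each tuple in $\prod_{a\in I}X_a$ to an element of $T_I$, for every nonempty $I$. A tuple $x\in\prod_{a\in\Ag}X_a$ {\em fits} a type $t$ if $\lambda(x_I)=t|I$ for each nonempty $I$, where $x_I$ is the restriction of $x$ to $I$.

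A strategy may be tailored to the tuple $x$ at which the operation starts. An agent $b$ who holds a point $y$ can then use the values $\lambda(x_I,y)$. Accordingly, a {\em view} of agent $b$ is a function that assigns an element of $T_{I\cup\{b\}}$ to each $I\subseteq\Ag\setminus\{b\}$. An extra symbol $\star$ will stand for ``the same observation as at the start''.

\begin{definition}\label{sketch}
A {\bf\em sketch} over $t\in T$ is a pair $(t',v)$, where $t'\in T$ and, for each agent $b$, $v_b$ is a view of $b$ or $\star$. For $D=\{b\mid v_b=\star\}$, we require that $t'|D=t|D$ and that $v_b(I)=t'|(I\cup\{b\})$ whenever $b\notin D$ and $I\subseteq D$.
\end{definition}

The next lemma lets the environment reduce any strategy to one that depends on views alone. Let $k=2|\Gamma|+1$.

\begin{lemma}\label{points}
Sets $X_a$ and function $\lambda$ can be chosen so that each type in $T$ is fitted by some tuple and the following holds. Suppose that $x$ fits $t$ and all points are coloured with $k$ colours. Then one can assign a colour to each pair consisting of an agent and one of her views so that, for each sketch $(t',v)$ over $t$, there is a tuple $y$ fitting $t'$ in which $y_b=x_b$ if $v_b=\star$, and $y_b$ has the colour assigned to $(b,v_b)$ otherwise.
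\end{lemma}
\begin{proof}
Let each $X_a$ have $N$ points, and choose the values of $\lambda$ independently and uniformly at random. All constants below are independent of $N$.

Fix a tuple $x$, an agent $b$, and a view $v$ of $b$. Say that $y\in X_b$ {\em has view} $v$ if $\lambda(x_I,y)=v(I)$ for all $I\subseteq\Ag\setminus\{b\}$. For different points $y$, these events are independent and have probability at least a constant $\eta>0$. By the Chernoff bound, with probability tending to 1, at least $\eta N/2$ points have view $v$, simultaneously for all $x$, $b$, and $v$.

Next, let $N'=\lceil\eta N/(2k)\rceil$. Fix a tuple $x$, a type $t'\in T$, a coalition $D$, and sets $Y_b\subseteq X_b$ of size $N'$ for $b\notin D$. A {\em candidate} is a tuple $y$ such that $y_D=x_D$ and $y_b\in Y_b$ for $b\notin D$. It is {\em good} if $\lambda(y_I)=t'|I$ whenever $|I\setminus D|\ge 2$. If $|\Ag\setminus D|\le 1$, then every candidate is good. Otherwise, a greedy choice gives at least $(N'/|\Ag|)^2$ candidates any two of which share at most one coordinate outside $D$. Their goodness depends on disjoint sets of values of $\lambda$, and each is good with probability at least a positive constant. Thus, the probability that no candidate is good is $2^{-\Omega(N^2)}$. There are $2^{O(N)}$ choices of $x$, $t'$, $D$, and the sets $Y_b$. Hence, with probability tending to 1, every choice has a good candidate.

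Fix $N$ and $\lambda$ with both properties. Given $x$ and a colouring, choose, for each agent and each of her views, $N'$ points of one colour that have this view. Assign that colour to the pair. For a sketch $(t',v)$, take a good candidate $y$ from the chosen sets. Then $\lambda(y_I)=t'|I$ holds by goodness if $|I\setminus D|\ge2$, and by Definition~\ref{sketch} otherwise. The same argument, with any $x$, $D=\varnothing$, and $v_b(I)=t'|(I\cup\{b\})$, gives a tuple that fits a given $t'\in T$.
\end{proof}

Let $m$ be a large integer that depends only on $\Gamma$ and $\Ag$. It is specified in the proof of Lemma~\ref{H exists}. {\em Serial numbers} are the integers $1,\dots,km$.

\begin{definition}
A {\bf\em position} $z$ consists of a type $t(z)\in T$, a hidden serial number, and an observation $z_a=(x_a,n_a)$ for each agent $a$, where tuple $x$ fits $t(z)$ and each $n_a$ is a serial number. We write $z\sim_I z'$ if $z_a=z'_a$ for all $a\in I$.
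\end{definition}

By the definitions of $T$ and of fitting,
\begin{equation}\label{same}
\text{if } z\sim_I z', \text{ then } t(z)|I=t(z')|I.
\end{equation}

\subsection*{Commitments}

\begin{definition}
There are two sorts of {\bf\em commitments}.
\begin{enumerate}
\item A pair $c=(\H^Q_C\beta,z')$, where $C$ is nonempty, $z'$ is a position, and $\H^Q_C\beta\in t(z')$. It is {\em available} at a position $z$ if $z=z'$ or $z\sim_I z'$ for some $I\in Q$. Its {\em label} at $z$ is $\ell_z(c)=\H^{Q'}_C\beta$, where $Q'=\{I\in Q\mid z\sim_I z'\}$.
\item A formula $c=\A\beta\in\Gamma$. It is {\em available} at $z$ if $\A\beta\in t(z)$. Its label is always $\A\beta$, and its coalition $C$ is empty.
\end{enumerate}
We write $\done(c)$ for $\done(\beta)$ and $\nxt(c)$ for $\nxt_C(\beta)$.
\end{definition}

\begin{lemma}\label{label}
Let $c$ have coalition $C$ and goal $\beta$. If $c$ is available at $z$ or $\S_C\beta\in t(z)$, then both $\ell_z(c)$ and $\S_C\beta$ belong to $t(z)$.
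\end{lemma}
\begin{proof}
This is trivial for the second sort. For the first sort, suppose that $Q'$ is nonempty. The label belongs to $t(z')$ by item~1 of Lemma~\ref{basic}. It is $(\bigcup Q')$-local, so it belongs to $t(z)$ by~(\ref{same}). Then $\S_C\beta\in t(z)$ by the same item. If $Q'$ is empty, then the label is $\S_C\beta$, and availability means that $z=z'$.
\end{proof}

Until-goals must not be postponed forever. The next lemma provides a measure of progress.

\begin{lemma}\label{rank}
Let $\beta=\phi\U\psi$ and $\S_C\beta\in\Gamma$. Let $p=(p_a)_{a\in C}$ be distinct variables that do not occur in $\Gamma$. The pairs $(t,P)$ such that $t\in T$, $\H^P_C\beta\in t$, and $\psi\notin t$ can be numbered $0,1,\dots$ so that, for each pair $(t,P)$, the formula
\begin{equation}\label{strong}
t\wedge\Plan^P_C(p,\beta)\wedge\A\X(p\to\A^p(\theta\U\psi))
\end{equation}
is consistent. Here $\theta$ is the conjunction of $\neg(t'\wedge\E_{P'}\A^p\beta)$ over all pairs $(t',P')$ whose number is at least that of $(t,P)$.
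\end{lemma}
\begin{proof}
We assign the numbers in increasing order. Let $Z$ be the nonempty set of pairs not yet numbered, and let $\theta$ be the conjunction over $Z$. It suffices to show that~(\ref{strong}) is consistent for some pair in $Z$. Suppose that it is not.

Take any $(t,P)\in Z$. Formula $t\wedge\Plan^P_C(p,\beta)$ is consistent by the Witness rule. By Lemma~\ref{ctl}, it holds at a node $u$ of a temporal structure in which the formulae $\All\H_ap_a$ and the negations of~(\ref{strong}), for all pairs in $Z$, hold everywhere.

Call a node bad if $\theta$ is false there. Node $u$ is bad. Each bad node satisfies $\neg\psi$, $\A^p\beta$, and the first two conjuncts of~(\ref{strong}) for some pair in $Z$. Hence, it falsifies the third conjunct. By Lemma~\ref{refute}, it starts a $p$-path with at least one step that avoids $\psi$ and is either infinite or ends at a bad node. Concatenating such paths gives an infinite $p$-path from $u$ that avoids $\psi$. This contradicts $\A^p\beta$ at $u$.
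\end{proof}

Fix these numberings, and let $R$ exceed all numbers used. If $c$ has an until-goal, $\ell_z(c)\in t(z)$, and $\done(c)\notin t(z)$, then the {\em rank} of $c$ at $z$ is the number of the pair formed by $t(z)$ and the scope of $\ell_z(c)$.

\subsection*{The Game}

\begin{definition}\label{state}
A {\bf\em state} is a triple $w=(z,L,h)$, where
\begin{enumerate}
\item $z$ is a position; we write $t(w)$ for $t(z)$,
\item $L$ is a list of distinct commitments $c$ with goals of the form $\phi\Op\psi$, each satisfying $\nxt(c)\in t(z)$ and $\done(c)\notin t(z)$,
\item $h\in\{0,\dots,R\}\times\mathbb N$ is a deadline.
\end{enumerate}
The {\em head} of $L$ is its first commitment with a goal of the form $\phi\U\psi$. If there is a head, then its rank at $z$ must be less than the first component of $h$.
\end{definition}

This rank is defined by Lemma~\ref{label}. Each position gives a state with the empty list. Two states are $\sim_a$-related if their positions are. Let $\pi(p)=\{w\mid p\in t(w)\}$. The actions are the commitments of the first sort and one more action, $idle$.

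A commitment $c$ is {\em in force} at $(z,L)$ under a profile $\delta$ if it is available at $z$ or belongs to $L$, $\done(c)\notin t(z)$, and $\delta_a=c$ for each member $a$ of its coalition.

\begin{definition}\label{mechanism}
Mechanism $M$ contains $((z,L,h),\delta,(z',L',h'))$ if
\begin{enumerate}
\item $\nxt(c)\in t(z')$ for each commitment $c$ in force at $(z,L)$ under $\delta$,
\item $L'$ lists those commitments $c$ in force that have a goal of the form $\phi\Op\psi$ and satisfy $\done(c)\notin t(z')$; the ones from $L$ come first, in their old order, and the others follow in a fixed order,
\item if $L$ and $L'$ have the same head, then $h'$ is lexicographically smaller than $h$.
\end{enumerate}
\end{definition}

Item~3 imposes no condition when there is no head. We verify nontermination in Lemma~\ref{H exists}.

\section{Completeness}

The truth lemma for this game is Lemma~\ref{truth}. The three lemmas before it handle the modal cases. In them, a formula of $\Gamma$ is said to hold at a state if it belongs to the type of the state.

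\begin{lemma}\label{K lemma}
Let $\K_I\phi\in\Gamma$. Then $\K_I\phi\in t(w)$ iff $\phi\in t(u)$ for all states $u$ such that $w\sim_I u$.
\end{lemma}
\begin{proof}
The forward direction follows from~(\ref{same}) and the Truth axiom. Suppose that $\K_I\phi\notin t(w)$. By~(\ref{local}), formula $t(w)|I\wedge\neg\phi$ is consistent. Extend it to a type $t'\in T$. Let $v_b=\star$ for $b\in I$ and $v_b(J)=t'|(J\cup\{b\})$ for $b\notin I$. Lemma~\ref{points}, applied to this sketch and a constant colouring, gives a tuple that fits $t'$ and agrees on $I$ with the points of $w$. Keeping the serial numbers of $w$, we obtain a state $u\sim_I w$ of type $t'$.
\end{proof}

\begin{lemma}\label{H all}
If $\H^P_C\gamma\in t(w)$, then $C$ has a strategy such that every infinite path that starts in $P[w]$ and follows it satisfies $\gamma$.
\end{lemma}
\begin{proof}
Let $z$ be the position of $w$. If $C$ is nonempty, let all its members always choose $c=(\H^P_C\gamma,z)$. If $C$ is empty, let $c=\A\gamma$. In both cases $c$ is available throughout $P[w]$. In the second case, this follows from item~1 of Lemma~\ref{basic} and~(\ref{same}).

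If $\gamma=\X\phi$, then item~1 of Definition~\ref{mechanism} gives the result. Let $\gamma=\phi\Op\psi$. By induction, commitment $c$ is in force at each step until $\psi$ first holds. At each such step, $\S_C\gamma$ holds by Lemma~\ref{label}, so $\phi$ holds by item~3 of Lemma~\ref{basic}.

Suppose that $\Op$ is $\U$ and $\psi$ never holds. Then $c$ stays in the list from the second state onwards. No commitment is ever inserted before it, so the head is eventually constant. Item~3 of Definition~\ref{mechanism} now gives an infinite decreasing sequence of deadlines, which is impossible.
\end{proof}

\begin{lemma}\label{H exists}
Let $w=(z,L,h)$ be a state of type $t$, and let $s$ be a strategy of a coalition $B$.
\begin{enumerate}
\item If $B=\Ag$, then some path with two states starts at $w$ and follows $s$.
\item If $\H^P_B\gamma\in\Gamma\setminus t$, then some path starts in $P[w]$, follows $s$, and refutes $\gamma$.
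\end{enumerate}
\end{lemma}

Item~1, applied to constant strategies, is the nontermination condition. In the proof, we first find positions on which $s$ behaves in a simple way. We then describe this behaviour by formulae $\mu_b$. The Execution axiom gives a refuting $\mu$-path in a temporal structure, and we copy that path into the game.

\begin{proof}
We regard $s_b$ as a function of the observation of $b$. Let its value be $idle$ on observations that occur in no state. Let the agents outside $B$ always choose $idle$.

\medskip\noindent{\bf Step 1: Choosing positions.}
Suppose that $s_b(o)=c=(\H^Q_C\beta,z')$. Call this choice {\em improvised} if $o=z'_b\ne z_b$ and $b\in I$ for some $I\in Q$. Such $I$ is unique because the members of a scope are disjoint. The {\em kind} of the choice is
\begin{itemize}
\item $(\mathit{own},\H^{\{I\}}_{\{b\}}\beta)$, if it is improvised and $C=\{b\}$,
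\item $(\mathit{agreed},\ell_z(c))$, if it is not improvised, $b\in C$, and $\ell_z(c)\in t$,
\item $\mathit{void}$ in all other cases, including the choice of $idle$.
\end{itemize}
There are at most $k$ kinds. For each point $y\in X_b$, select $m$ serial numbers $n$ for which the choices $s_b(y,n)$ have the same kind, and colour $y$ with this kind. Lemma~\ref{points}, applied to the points of $z$, assigns a kind to each pair $(b,v)$, where $v$ is a view of $b$. To $(b,\star)$ assign the kind of $s_b(z_b)$.

For each sketch $\alpha=(t',v)$ over $t$ and each $e\in\{0,1\}$, we define a position $z^{\alpha,e}$ of type $t'$. Its points are given by Lemma~\ref{points}. If $v_b=\star$, then the observation of $b$ is $z_b$. Otherwise, the serial number of $b$ is drawn uniformly from the $m$ numbers selected for her point. The hidden number is drawn uniformly from all serial numbers. All draws are independent. Thus, the choice of $b$ at $z^{\alpha,e}$ has the kind assigned to $(b,v_b)$. We require that
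\begin{enumerate}
\item[(A)] no drawn number occurs in $z$ or in the head of $L$,
\item[(B)] the action of an agent at $z$, or at a position $z^{\alpha,e}$, does not contain the result of any draw other than the draw of her own serial number for that position.
\end{enumerate}
A position or a commitment contains at most $|\Ag|+1$ serial numbers. The action of an agent is independent of all draws but her own. Hence, each individual requirement fails with probability at most $(|\Ag|+1)/m$. The number of requirements is bounded in terms of $\Gamma$ and $\Ag$ alone. We choose $m$ large enough for the sum of these probabilities to be less than 1, and we fix draws that satisfy (A) and (B).

\medskip\noindent{\bf Step 2: Describing the strategy.}
We extend $t$ to a consistent conjunction $\chi$ in four stages.

(i) For each $f=\H^Q_C\beta\in t$, add $\Plan^Q_C(p^f,\beta)$ with fresh variables $p^f$. If $L$ has a head $c^*$, start with $f=\ell_z(c^*)$ and add the whole formula~(\ref{strong}) for it. For the other formulae $f$, use the Witness rule.

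(ii) For each $f=\H^{\{I\}}_{\{b\}}\beta\in\Gamma$ with $b\in I$, add the conjuncts of Lemma~\ref{own}. Denote their variable by $r^f$.

(iii) Apply Lemma~\ref{names}. Let $\Theta$ contain the elements of all sets $T_I$, all formulae $\K_I\A^{p^f}\beta$ for $f$ as in stage~(i), and the implications under $\K_{I\setminus\{b\}}$ in stage~(ii).

(iv) Order each set $T_I$ linearly. Let $\kappa_{b,\star}$ be $\iota_b$. For a view $v$ of $b$, let $\kappa_{b,v}$ say that $\iota_b$ is false and that, for each $I\subseteq\Ag\setminus\{b\}$, $v(I)$ is the first $\tau\in T_{I\cup\{b\}}$ satisfying $\K_b(\iota_I\to\tau)$, or the first element of that set if there is no such $\tau$. For a fixed $b$, these formulae are mutually exclusive and exhaustive Boolean combinations of $\K_b$-formulae. Use the Memory rule to add a variable $d_{b,v}$ that records $\kappa_{b,v}$, for each $b$ and each $v$, including $\star$.

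Let $g_{b,v}$ be $r^f$, $p^f_b$, or $\top$ according to whether the kind assigned to $(b,v)$ is $(\mathit{own},f)$, $(\mathit{agreed},f)$, or $\mathit{void}$. Define
$$\mu_b=\bigwedge_v(d_{b,v}\to g_{b,v}),\qquad \mu=(\mu_b)_{b\in B}.$$
Call a formula $\theta$ {\em global} if $\vdash\chi\to\All\theta$. Formula $\H_bg_{b,v}$ is global by stages (i) and (ii) and the Action axiom. Formula $\kappa_{b,v}\to\K_b\A\X(\mu_b\leftrightarrow g_{b,v})$ is global by stage~(iv) and introspection. Therefore, by item~4 of Lemma~\ref{basic},
\begin{equation}\label{able}
\vdash\chi\to\All\H_b\mu_b.
\end{equation}
The following formulae are global as well:
\begin{align}
&\textstyle\bigvee T,\qquad \iota_I\to t|I,\qquad \kappa_{b,v}\wedge\iota_I\to v(I)\quad(v\ne\star,\ b\notin I),\label{f1}\\
&\iota_I\to\K_I\A^{p^f}\beta\wedge\A^{p^f}\beta\quad(f=\H^Q_C\beta\in t,\ I\in Q),\label{f2}\\
&\A^{p^f}\beta\wedge\neg\done(\beta)\to\A\X(p^f\to\nxt_C(\beta))\quad(f=\H^Q_C\beta\in t),\label{f3}\\
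&\iota_{I\setminus\{b\}}\wedge f\wedge\neg\done(\beta)\to\A\X(r^f\to\nxt_{\{b\}}(\beta))\quad(f\text{ as in stage (ii)}),\label{f4}\\
&\kappa_{b,v}\to\A\X(\mu_b\to g_{b,v}).\label{f5}
\end{align}
Indeed, $t|\varnothing$ is global by~(\ref{local}) and implies $\bigvee T$. By stage~(iii), if $\theta\in\Theta$ and $\vdash\chi\to\K_D\theta$, then $\iota_D\to\theta$ is global. This gives the second formula in~(\ref{f1}), as well as~(\ref{f2}) and~(\ref{f4}). By stage~(iii) and~(\ref{local}), formula $\iota_I\wedge\tau\to\K_b(\iota_I\to\tau)$ is global for each $\tau\in T_{I\cup\{b\}}$. Thus, under $\iota_I$, some $\tau$ satisfies $\K_b(\iota_I\to\tau)$, and any such $\tau$ is true by the Truth axiom. This gives the third formula in~(\ref{f1}). Formula~(\ref{f3}) follows from item~5 of Lemma~\ref{basic}, and~(\ref{f5}) from stage~(iv). Let $\Psi$ be the conjunction of~(\ref{f1})--(\ref{f5}).

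\medskip\noindent{\bf Step 3: Finding a path in a temporal structure.}
For item~1, formula $\chi\wedge\neg\A\X\neg\mu$ is consistent by~(\ref{able}) and the Independence axiom.

For item~2, we have $\vdash\chi\to\neg\E_P\A^\mu\gamma$ by~(\ref{able}) and the Execution axiom. Hence, either $\chi\wedge\neg\A^\mu\gamma$ is consistent, or $\chi\wedge\neg\K_I\A^\mu\gamma$ is consistent for some $I\in P$. In the latter case, $\iota_I\wedge\All\Psi\wedge\neg\A^\mu\gamma$ is consistent, because $\vdash\chi\to\K_I(\iota_I\wedge\All\Psi)$.

By Lemmas~\ref{ctl} and~\ref{refute}, there is a $\mu$-path $u_0,u_1,\dots$ in a temporal structure in which $\Psi$ holds everywhere. The path has two nodes in item~1 and refutes $\gamma$ in item~2. Either $u_0$ satisfies $\chi$, and then we call the path {\em rooted}, or $u_0$ satisfies $\iota_I$ for some $I\in P$. If the path is infinite, we take it to be eventually periodic, which is possible because the structure is finite.

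\medskip\noindent{\bf Step 4: Copying the path.}
Let $t_i\in T$ be the type true at $u_i$, and let $v^i_b$ be such that $\kappa_{b,v^i_b}$ is true at $u_i$. By~(\ref{f1}), $\alpha_i=(t_i,v^i)$ is a sketch over $t$. Let $D_i=\{b\mid v^i_b=\star\}$.

Put $z_i=z^{\alpha_i,\,i\bmod 2}$ and let $L_0$ be empty, except that $z_0=z$ and $L_0=L$ if the path is rooted. At each step, let the agents act according to $s$, and define $L_{i+1}$ by item~2 of Definition~\ref{mechanism}. The choice of $b$ at $z_i$ has the kind assigned to $(b,v^i_b)$. By~(\ref{f5}),
\begin{equation}\label{marker}
g_{b,v^i_b}\text{ is true at }u_{i+1}\text{ for each }b\in B.
\end{equation}

\begin{claim}
If $c$ is in force at step $i$, then $\nxt(c)\in t_{i+1}$. No commitment with a goal $\phi\U\psi$ is in force at infinitely many consecutive steps.
\end{claim}
\begin{proof-of-claim}
If $c=\A\beta$, then $\A\beta$ is true at $u_i$, and both statements follow from the semantics of temporal structures. Let $c=(\H^Q_C\beta,z')$. Consider a maximal interval of steps at which $c$ is in force, and let $j$ be its first step. All members of $C$ choose $c$ throughout the interval, so $C\subseteq B$.

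\smallskip\noindent{\bf Case I:} the choice of some $b\in C$ at some step $i$ of the interval is improvised. Then $c$ contains the number drawn for $b$ at $z_i$. By~(B), no other agent chooses $c$ at step $i$, and nobody chooses it at steps $i-1$ and $i+1$. Thus, $C=\{b\}$ and the interval consists of step $i$ alone. Also, $c\notin L_i$: if $i=0$, then the path is not rooted and $L_0$ is empty. Hence, $c$ is available at $z_i$.

Let $I\in Q$ contain $b$. Then $z'\sim_I z_i$. If $I=\{b\}$, this holds because the choice is improvised. Otherwise, $Q=\{I\}$ and it holds by availability. Therefore, $f=\H^{\{I\}}_{\{b\}}\beta\in t_i$ by item~1 of Lemma~\ref{basic} and~(\ref{same}). Moreover, $I\setminus\{b\}\subseteq D_i$ by~(B). The choice has kind $(\mathit{own},f)$, so $\nxt(c)\in t_{i+1}$ by~(\ref{f4}) and~(\ref{marker}).

\smallskip\noindent{\bf Case II:} no such choice is improvised. Let $f=\ell_z(c)$. We first show that $f\in t$ and that $\A^{p^f}\beta$ is true at $u_j$. If $j=0$ and the path is rooted, this follows from Lemma~\ref{label} and stage~(i). Otherwise, $c\notin L_j$, so $c$ is available at $z_j$. By~(B), $c$ does not contain the hidden number of $z_j$. Hence, $z'\ne z_j$, and so $z'\sim_I z_j$ for some $I\in Q$.

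If some $a\in I$ were outside $D_j$, then $c$ would contain the number drawn for $a$ at $z_j$. By~(B), only $a$ could choose $c$ at step $j$. By~(A), her choice would be improvised, contrary to the assumption of the case. Thus, $I\subseteq D_j$ and $z'\sim_I z$. Then $f\in t$ by Lemma~\ref{label}, coalition $I$ belongs to the scope of $f$, and $\A^{p^f}\beta$ is true at $u_j$ by~(\ref{f2}).

Throughout the interval, the choices of all members of $C$ have kind $(\mathit{agreed},f)$. By~(\ref{marker}), $p^f$ is true at $u_{i+1}$ for each step $i$ of the interval. If $\beta=\X\phi$, then $c$ belongs to no list, so the argument above applies to each step $i$ in place of $j$. If $\beta=\phi\Op\psi$, then $\psi$ is false at each such $u_i$, so $\A^{p^f}\beta$ passes from $u_i$ to $u_{i+1}$ by Lemma~\ref{refute}. In both situations, $\nxt(c)\in t_{i+1}$ by~(\ref{f3}). Finally, if $\beta=\phi\U\psi$, an infinite interval would give a $p^f$-path from $u_j$ that refutes $\beta$, contradicting Lemma~\ref{refute}.
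\end{proof-of-claim}

By the claim, the sequence $(z_i,L_i)$ satisfies items 1 and~2 of Definitions~\ref{state} and~\ref{mechanism}.

\medskip\noindent{\bf Step 5: Choosing deadlines.}
By the claim, each maximal interval $[j,l]$ of indices on which the lists have the same head is finite. Put $h_i=(R,l-i)$ on it. Where there is no head, put $h_i=(R,0)$. This meets all remaining conditions. If the path is not rooted, the first state lies in $P[w]$ because $I\subseteq D_0$ for some $I\in P$, and we are done.

If the path is rooted, we must use $h_0=h$. This matters only if $L$ has a head $c^*$. Let $[0,l]$ be its interval, $\beta=\phi\U\psi$ its goal, $f=\ell_z(c^*)$, and $\rho$ its rank at $z$. We show that the rank of $c^*$ at $z_i$ is less than $\rho$ for $1\le i\le l$.

By~(A), no choice of $c^*$ on the path is improvised, so Case~II applies. Hence, $p^f$, $\A^{p^f}\beta$, and $\neg\psi$ are true at $u_1,\dots,u_l$. Because $u_0$ satisfies~(\ref{strong}), the formula $\theta$ of Lemma~\ref{rank} is true at these nodes too. Let $P_i$ be the scope of $\ell_{z_i}(c^*)$. By~(A), each $I\in P_i$ is a subset of $D_i$, and therefore belongs to the scope of $f$. Thus, $t_i\wedge\E_{P_i}\A^{p^f}\beta$ is true at $u_i$ by~(\ref{f2}). By the definition of $\theta$, the pair $(t_i,P_i)$ has a number less than $\rho$.

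We can therefore put $h_i=(\rho,l-i)$ for $1\le i\le l$. These deadlines are smaller than $h$, whose first component exceeds $\rho$. The resulting path starts at $w$.
\end{proof}

The game can now be made finite. The sequence $(z_i,L_i)$ above depends only on $z$, $L$, $s$, and the formula considered, for which there are finitely many possibilities. Each sequence is finite or eventually periodic, so the lengths of the intervals in Step~5 have a common bound. We keep only the states whose deadline has its second component within this bound. Lemmas~\ref{K lemma}--\ref{H exists} remain true.

\begin{lemma}\label{truth}
For each $\phi\in\Gamma$ and each state $w$, $w\Vdash\phi$ iff $\phi\in t(w)$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. Variables and Boolean connectives are handled by the definitions of $\pi$ and of a type. For $\K_I\psi$, use Lemma~\ref{K lemma}. If $\H^P_C\gamma\in t(w)$, use Lemma~\ref{H all}. If $\H^P_C\gamma\notin t(w)$, then item~2 of Lemma~\ref{H exists} gives a refuting path for each strategy of $C$. By nontermination, it extends to an infinite path that follows the strategy and violates $\gamma$.
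\end{proof}

\begin{theorem}\label{completeness}
If $\nvdash\phi$, then $w\nVdash\phi$ for some state $w$ of some finite game.
\end{theorem}
\begin{proof}
Construct the canonical game for $\phi_0=\neg\phi$. By Lemma~\ref{points}, it has a state of type $t_0$. Apply Lemma~\ref{truth}.
\end{proof}

Logic $\ATLir$ is usually interpreted over deterministic games. The following corollary, proved in the appendix, applies to all its formulae.

\begin{corollary}\label{deterministic}
If modality $\S_\Ag$ does not occur in $\phi$, then $\vdash\phi$ iff $\phi$ holds at all states of all finite deterministic games.
\end{corollary}

\section{Limits of Schematic Rules}

A {\em schematic rule} consists of finitely many premises and a conclusion, and may be applied under any substitution. An axiom schema is such a rule without premises. A rule is {\em truth-preserving} if its conclusion holds at all states of any game in which its premises do. Modus Ponens, Necessitation, and the usual monotonicity and induction rules are of this sort.

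\begin{theorem}\label{impossibility}
Let $|\Ag|\ge2$. For each $k\ge1$, some valid formula of $\ATLir$ cannot be derived from tautologies by truth-preserving schematic rules that have at most $k$ variables each. Moreover, no finite set of validity-preserving schematic rules is complete for our language.
\end{theorem}

The method comes from algebraic logic, see~\cite{a97}: we define a faulty semantics whose fault cannot be detected with $k$ variables.

\begin{proof}
Let $N=2^k+1$, and let $a$ and $b$ be distinct agents. We use a version of the Alarm Game. Its states are a root, the door states $(i,j)$ with $1\le i,j\le N$ and $i\ne j$, and the outcomes $0,\dots,N$. Nonzero outcomes are alarms. Agent $a$ cannot distinguish door states with the same first coordinate, and agent $b$ cannot distinguish those with the same second coordinate. There is no other uncertainty. Under every profile, the root leads to all door states and each outcome leads only to itself.

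The actions are $jam$ and the {\em tricks} $(d,l)$, where $d$ is a door state and $l$ is an alarm. Only the actions of $a$ and $b$ matter. At door state $(i,j)$, outcome 0 is always possible. The possible alarms are:
\begin{itemize}
\item none if both agents jam, alarm $i$ if only $a$ jams, and alarm $j$ if only $b$ jams,
\item if both choose the same trick $(d,l)$, alarm $l$ when $d=(i,j)$ and none otherwise,
\item all alarms if they choose different tricks.
\end{itemize}
Define $\Vdash^*$ as in Definition~\ref{sat}, except that coalitions containing $a$ and $b$ may not use a strategy in which both of them jam at all door states.

\begin{claim}
For each valuation of $k$ variables, there is a game with the same states in which $\Vdash$ agrees with $\Vdash^*$ on all formulae in these variables.
\end{claim}
\begin{proof-of-claim}
Some distinct alarms $l$ and $l'$ agree on all $k$ variables. Modify the game so that alarm $l$ is possible at door state $(l,l')$ when both agents jam. In the modified game, states $l$ and $l'$ satisfy the same formulae in these variables. We argue by induction, and only the case of $\H^P_C\gamma$ at a state $w$ needs attention.

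For a door state $d$, let $Z_d$ be the set of outcomes $o$ such that all infinite paths from $P[w]$ through $d$ and $o$ satisfy $\gamma$. It contains both or neither of $l$ and $l'$. A strategy succeeds iff the constant paths at the outcomes in $P[w]$ satisfy $\gamma$ and, at each $d$, the strategy allows only outcomes in $Z_d$.

If $C$ misses $a$ or $b$, then the modification adds alarm $l$ only where the strategy already allowed $l$ or $l'$. So, the same strategies succeed.

Let $C$ contain $a$ and $b$. In either semantics, every permitted strategy allows outcome 0 at each door state and some alarm at some door state. Indeed, this is clear if $a$ and $b$ act differently at a door state. Otherwise, they use one action at all door states, because these states are connected by $\sim_a$ and $\sim_b$. A trick $(d,l'')$ allows an alarm at $d$. Constant jamming is forbidden in one semantics and allows an alarm in the other. Conversely, for any door state and alarm, a constant trick allows that alarm there and no other alarm anywhere. Hence, the coalition can meet the same families of sets $Z_d$ in both semantics.
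\end{proof-of-claim}

Given an instance of a truth-preserving rule with $k$ variables, interpret the variables by the $\Vdash^*$-truth sets of the formulae substituted for them. By the claim, the instance preserves being $\Vdash^*$-true at all states. Thus, all derivable formulae are $\Vdash^*$-true at all states under all valuations.

Now take variables $x_i$, $y_i$, and $o_i$ for $1\le i\le N$. Let $\quiet=\bigwedge_l\neg o_l$, $\quiet_i=\bigwedge_{l\ne i}\neg o_l$, and
\begin{gather*}
\alpha_i=\K_ax_i\wedge\bigwedge_{l\ne i}\neg\K_ax_l\wedge\H_a\quiet_i,\qquad
\beta_j=\K_by_j\wedge\bigwedge_{l\ne j}\neg\K_by_l\wedge\H_b\quiet_j,\\
\chi=\quiet\wedge\A\G\Bigl(\quiet\to\bigvee_{i\ne j}(\alpha_i\wedge\beta_j)\Bigr).
\end{gather*}
Consider the formula
$$\K_a\chi\wedge\K_b\chi\to\langle\!\langle a,b\rangle\!\rangle\G\,\quiet.$$
It belongs to $\ATLir$ once $\K_a\phi$ is written as $\langle\!\langle a\rangle\!\rangle(\phi\U\phi)$, and likewise for $b$. It is valid. Indeed, formulae $\alpha_i$ are mutually exclusive and constant on $\sim_a$-classes, so $a$ has a strategy that achieves $\quiet_i$ wherever $\alpha_i$ holds. The same is true of $b$, and $\quiet_i\wedge\quiet_j$ implies $\quiet$ when $i\ne j$.

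In our game, make $x_i$ and $y_j$ true at $(i,j)$, make $x_1$ and $y_2$ true at the root and at outcome~0, and make $o_l$ true at alarm $l$. All other values are false. At the root, the antecedent is $\Vdash^*$-true. The consequent is not, because every permitted strategy allows an alarm. This proves the first statement.

For the second, consider a validity-preserving rule whose premises have conjunction $\phi$. If the rule is ever used in a derivation, then some substitution $\sigma$ makes $\phi$ valid. The substitution
$$p\mapsto(\All\phi\wedge p)\vee(\neg\All\phi\wedge\sigma(p))$$
acts as the identity in games where $\phi$ holds everywhere and as $\sigma$ in all other games. So, it makes $\phi$ valid, and hence it makes the conclusion valid. Therefore, the rule is truth-preserving, and the first statement applies.
\end{proof}

\section{Conclusion}

We have given a finite, sound, and complete system for multi-step coalition power under imperfect information, and shown that finitely many schematic rules would not suffice. The system replaces the missing fixed-point laws for coalitions with the Execution principle and three rules that supply the formulae it needs.

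Some cases are outside our results. We have not treated common knowledge, perfect recall strategies, or the objective ability of the grand coalition in deterministic games. Also, secrecy enters our language through goals such as $\G\neg\K_d\,p$. The concealment condition of~\cite{no23}, under which a transition leaves the observations of outsiders unchanged, is not built into our games. Adding it would restrict the freedom of the environment to change serial numbers, on which Lemma~\ref{H exists} depends.

\appendix
\begin{center}\Large\sc Technical Appendix\end{center}

\section{Soundness}

Axioms 1--9, Modus Ponens, and Necessitation are sound for the standard reasons~\cite{fhmv95,g92}. The two lemmas below complete the proof of Theorem~\ref{soundness}.

\begin{lemma}
The Independence, Briefing, and Execution axioms are valid.
\end{lemma}
\begin{proof}
For Independence, combine the actions that witness the formulae $\H_a\phi_a$ into one profile and use nontermination.

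For Briefing at a state $w$, note that the intersection of a $\sim_a$-class with the $\sim_I$-class of $w$ is either empty or a single $\sim_{I\cup\{a\}}$-class. In the latter case, some action of $a$ achieves $\phi$ from the whole intersection. Let $a$ use that action on the $\sim_a$-class.

For Execution, choose for each $a\in C$ and each $\sim_a$-class an action that achieves $\mu_a$ from that class. Every path that follows the resulting strategy is a $\mu$-path. By Lemma~\ref{refute}, no such path from $P[w]$ refutes $\gamma$.
\end{proof}

\begin{lemma}
The Witness, Memory, and Naming rules preserve validity.
\end{lemma}
\begin{proof}
Suppose that the conclusion of one of these rules fails at a state $w$ of a game. We falsify the premise.

For Naming, make $p$ true exactly on the $\sim_a$-class of $w$. Two $\sim_I$-related states that satisfy $p$ are $\sim_{I\cup\{a\}}$-related. Hence, the antecedent of the premise holds at $w$, while $\chi$ is still false there.

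For the other two rules, form a new game with states $W\times\Delta^\Ag\times W$. The valuation and the relations $\sim_a$ depend only on the last component. Under a profile $\delta'$, state $(v,\delta,u)$ leads to all states $(u,\delta',u')$ such that $(u,\delta',u')\in M$. The two games have the same strategies. Paths that follow a strategy project to such paths of the old game, and the latter lift from any copy of their first state. By induction, $(v,\delta,u)$ satisfies the same formulae as $u$.

For Memory, make $p$ true at $(v,\delta,u)$ iff $v\Vdash\theta$. The antecedent of the premise then holds everywhere.

For Witness, let $s$ witness $\H^P_C\gamma$ at $w$. Make $p_a$ true at $(v,\delta,u)$ iff $\delta_a=s_a(v)$. Then $\H_ap_a$ holds everywhere, and each $p$-path follows $s$. By Lemma~\ref{refute}, $\Plan^P_C(p,\gamma)$ holds at each copy of $w$.

In both cases, the new variables do not occur in $\chi$, $\gamma$, or $\theta$. Hence, the premise fails at each copy of $w$.
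\end{proof}

\section{Auxiliary Lemmas}

We use one result about computation tree logic~\cite{eh85}, in the form given in~\cite{g92}. The system consisting of tautologies, Modus Ponens, distributivity and necessitation for $\A\X$, the axiom $\neg\A\X\bot$, and the fixed-point axioms and least fixed-point induction rules for the universal and the existential until is complete for finite graphs in which each node has a successor.

Our system contains that one. Necessitation for $\A\X$ follows from Universality. Formula $\neg\A\X\bot$ follows from Action and Independence. The existential until of $\phi$ and $\psi$ is $\neg\A(\neg\psi\Wk\neg(\phi\vee\psi))$, and its axiom and rule are the duals of those for $\Wk$. Thus, every formula true in all temporal structures is derivable.

\begin{proof}[Proof of Lemma~\ref{basic}]
By the Witness rule, in items 1--4 we may replace the assumed ability $\H^P_C\gamma$ with $\Plan^P_C(p,\gamma)$ for fresh $p$.

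For item~1, this formula implies $\Plan^Q_C(p,\gamma)$, and Execution applies. For item~2, it is equivalent to a conjunction of formulae $\K_J\theta$ with $J\subseteq I$. So, it implies $\K_I\Plan^P_C(p,\gamma)$, and Execution applies under $\K_I$. For item~3, $\A^p(\phi\Op\psi)$ implies $\phi\vee\psi$ by its definition. For item~4, $\K_a\A\X(p\to\phi)$ and $\K_a\A\X(\phi\to\psi)$ imply $\K_a\A\X(p\to\psi)$, and Execution applies.

Item~5 is trivial if $\gamma=\X\phi$. If $\gamma=\phi\Op\psi$, then $\A^\mu\gamma\wedge\neg\psi\to\A\X(\mu\to\A^\mu\gamma)$ is true in all temporal structures. Formulae $\All\H_a\mu_a$ pass under $\A\X$ by introspection and Universality. It remains to apply Execution, with the empty scope, under $\A\X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ctl}]
We have $\vdash\All\theta\to\theta\wedge\A\X\All\theta$. By Coinduction, $\vdash\All\theta\to\A\G\theta$. Hence, $\chi\wedge\A\G\theta$ is consistent and holds at a node of a temporal structure. Restrict the structure to the nodes reachable from that node.
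\end{proof}

\begin{proof}[Proof of Lemma~\ref{own}]
Use the Memory rule to add to $\chi$ a conjunct $\xi$ stating that a fresh variable $d$ records $f\wedge\neg\done(\beta)$. Let $\psi$ be $d\to\nxt_{\{a\}}(\beta)$. We claim that $\vdash\xi\to\H^{\{I\}}_{\{a\}}\X\psi$.

If $\neg f$, then $\K_I\neg f$ by item~2 of Lemma~\ref{basic} and the epistemic axioms. So, $\K_I\A\X\neg d$, and Execution with $\mu_a=\top$ applies. If $f$, then by the Witness rule we may assume $\All\H_ap$ and $\K_I\A^p\beta$. Under $\K_I$, formula $\done(\beta)$ implies $\A\X\neg d$. Its negation implies $\A\X(p\to\nxt_{\{a\}}(\beta))$ by item~5 of Lemma~\ref{basic}. Hence, $\K_I\A\X(p\to\psi)$, and Execution applies again.

Because $\xi$ starts with $\All$, it follows that $\vdash\xi\to\K_{I\setminus\{a\}}\H^{\{I\}}_{\{a\}}\X\psi$. By Briefing, $\vdash\xi\to\H^{\{I\setminus\{a\}\}}_{\{a\}}\X\psi$. The Witness rule now lets us add $\All\H_ar\wedge\K_{I\setminus\{a\}}\A\X(r\to\psi)$. Together with $\chi\wedge\xi$, this implies the required formula.
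\end{proof}

\begin{proof}[Proof of Lemma~\ref{names}]
Number the agents $1,2,\dots$ and let $\Theta_0=\Theta\cup\{\top\}$. For each agent $a$ in turn, apply the Naming rule once for each coalition $I$ and each $\theta\in\Theta_{a-1}$. Let $\iota_a$ be $\K_a$ applied to the conjunction of the new variables. The added conjuncts imply $\iota_a$ and
$$\All\bigl(\iota_a\wedge\K_{I\cup\{a\}}\theta\to\K_I(\iota_a\to\theta)\bigr)$$
for all these $I$ and $\theta$. Put $\Theta_a=\Theta_{a-1}\cup\{\iota_a\to\theta\mid\theta\in\Theta_{a-1}\}$. To obtain the formula for a coalition $D$, apply the displayed implications to the members of $D$ in increasing order.
\end{proof}

\section{Deterministic Games}

\begin{proof}[Proof of Corollary~\ref{deterministic}]
By Theorems~\ref{soundness} and~\ref{completeness}, it suffices to turn a finite game with $n$ states into a finite deterministic game without changing the truth of formulae that avoid $\S_\Ag$.

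For each $w$ and $\delta$, fix a surjection $g_{w,\delta}$ from $\mathbb Z_n$ onto the successors of $w$ under $\delta$. The new states are the pairs $(w,e)$, where $e$ is an infinite sequence over $\mathbb Z_n$ with at most $n$ distinct suffixes. There are finitely many such sequences. The valuation and the relations $\sim_a$ ignore $e$. The new actions are pairs $(\delta_a,i_a)\in\Delta\times\mathbb Z_n$. The next state has first component $g_{w,\delta}(e_0+\sum_a i_a)$, and its second component is $e$ without its first element $e_0$.

We show by induction that $(w,e)$ and $w$ satisfy the same formulae that avoid $\S_\Ag$. Only $\H^P_C\gamma$ needs an argument. A successful strategy of the old game remains successful when any constant numbers are attached to its actions, because new paths project to old ones.

Conversely, take a strategy in the new game whose projection fails along an infinite path from some $u\in P[w]$. If some agent is outside $C$, she can choose her numbers so as to reproduce this path from $(u,e)$.

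If $C=\Ag$, then $P$ is nonempty, so all copies of $u$ belong to $P[(w,e)]$. The failing path can be chosen to have at most $n$ distinct suffixes. To see this, take a shortest finite refuting path and extend it, or take an infinite refuting path if there is no finite one, and close a loop at the first repeated state. The actions of all agents depend only on the current old state. Hence, some sequence $e'$ with at most $n$ distinct suffixes reproduces this path from $(u,e')$. In both cases, the strategy fails in the new game.
\end{proof}

\end{document}
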